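\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Independence of arbitrary shrinking targets]{Asymptotic independence of arbitrary \\ shrinking targets in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the geodesic flow of a closed negatively curved manifold, or of a hyperbolic manifold of finite volume, is exponentially mixing of all orders uniformly over bounded measurable functions on the manifold. This gives the Poisson law, the central limit theorem and the threshold for eventually always hitting for the discrete time flow, with no regularity assumption on the targets.
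\end{abstract}

\maketitle

\section{Introduction}

Given a measure-preserving map $T$ of a probability space and measurable sets $B_1,B_2,\dots$, a shrinking target problem asks for a description of the times $t$ at which $T^tx\in B_t$. If the events $T^{-t}B_t$ were independent, classical probability would supply the answer: the Borel--Cantelli dichotomy, the Poisson law when few hits are expected, and the normal law when many are. A dynamical Borel--Cantelli lemma recovers the first of these for a deterministic system; see \cite{Su,KM} and the survey \cite{At}. In this paper we ask whether the events themselves are close to independent, and whether the shape of the targets matters.

Throughout, $V$ is a connected smooth Riemannian manifold of dimension $n\ge2$ which is either \emph{closed with negative sectional curvature} or \emph{hyperbolic of finite volume}. We write $\pi:T^1V\to V$ for the projection and $\phi^t$ for the geodesic flow. The Liouville probability measure and its image on $V$ are both denoted by $\mu$. Fix $h>0$. For measurable sets $B_t\subset V$ put
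\begin{gather*}
\cH(v)=\{t\in\N:\pi(\phi^{ht}v)\in B_t\},\\
S_N(v)=\#\big(\cH(v)\cap[1,N]\big),\qquad E_N=\sum_{t\le N}\mu(B_t).
\end{gather*}
Call $v$ \emph{eventually always hitting} if for every large $N$ there is $1\le t\le N$ with $\pi(\phi^{ht}v)\in B_N$. The notation $X\ll Y$ means $X=O(Y)$.

For hyperbolic $V$, Maucourant \cite{Ma} proved a Borel--Cantelli lemma for nested balls in continuous time. Kleinbock and Zhao \cite{KZ} used lattice point counting to treat discrete time, under a condition on the radii. Kelmer then removed that condition and found that the targets need not be balls:

\begin{Thm}[{\cite[\S\S1.2--1.3]{Ke}}]\label{kelmer}
Let $V$ be hyperbolic, and let $B_t\subset V$ be nested measurable sets with $\mu(B_t)\to0$. Then $\cH(v)$ is infinite for almost every $v$ if and only if $E_N\to\infty$. If $\sum_j\big(2^j\mu(B_{2^j})\big)^{-1}<\infty$, then almost every $v$ is eventually always hitting.
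\end{Thm}

This theorem and its extension in \cite{KY} rest on estimates for pairs of events. The finer laws involve many events at once. They have been obtained for regular targets, such as balls, whose indicators can be approximated by functions of controlled H\"older or similar norm. See \cite{Do,DFL} for Poisson laws, the latter paper including geodesic flows in variable curvature, and \cite{HNVZ} for central limit theorems.

Our first result says that arbitrary small targets are hit almost independently.

\begin{Thm}\label{indep}
For every compact $\Omega\subset V$ there is $C=C(V,\Omega,h)$ with the following property. Let $\ell\ge1$, and let $B_1,\dots,B_N\subset\Omega$ be measurable sets with
\[
\mu(B_t)\le e^{-\ell}\ \text{ for all }t,\qquad E_N\le\ell^{1/4},\qquad N\le e^{\ell^2}.
\]
Then the joint law of the $N$ events $\{\pi(\phi^{ht}v)\in B_t\}$ is within $Ce^{-\ell^{1/3}}$, in total variation, of the law of independent events with the same probabilities.
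\end{Thm}

For example, let $B$ run through \emph{any} sequence of measurable subsets of $\Omega$ with $\mu(B)\to0$, and let $N\mu(B)\to\lambda$. Then the number of visits to $B$ up to time $N$ tends to the Poisson law with mean $\lambda$. Likewise $\mu(B)$ times the first hitting time tends to the exponential law.

For closed $V$ one takes $\Omega=V$. Otherwise $\Omega$ cannot be dropped, since visits to a cusp neighborhood come in clusters. The theorem also fails for general subsets of $T^1V$: the visits to $B\cup\phi^{-h}B$ come in pairs.

For infinite sequences of targets we obtain the following.

\begin{Thm}\label{laws}
Let $B_t\subset V$ be measurable sets. In {\rm(b)} and {\rm(c)} assume that they lie in a fixed compact set.
\begin{itemize}
\item[\rm(a)] If $E_N\to\infty$, then $S_N=E_N+O\big(E_N^{1/2}(\ln E_N)^{3/2+\eps}\big)$ almost everywhere, for each $\eps>0$.
\item[\rm(b)] Suppose that $\mu(B_t)$ decreases to $0$, that $E_N\to\infty$, and that
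\begin{equation}\label{growth}
E_{(\ln N)^A}=o(E_N)\quad\text{for every }A>0.
\end{equation}
Then $(S_N-E_N)/\sqrt{E_N}$ tends in distribution to the standard normal law.
\item[\rm(c)] Suppose that the sets are nested. Then the set of eventually always hitting vectors has full measure if $\liminf t\mu(B_t)/\ln\ln t>1$, and measure zero if $\limsup t\mu(B_t)/\ln\ln t<1$.
\end{itemize}
\end{Thm}

Condition \eqref{growth} holds, for instance, when $\mu(B_t)$ is comparable to $1/\ln t$, to $t^{-a}$ with $0<a\le1$, or to $1/(t\ln t)$. Part (c) addresses the question in \cite[\S1.2]{Ke}. It lowers the sufficient rate $(\ln t)^{1+\eps}/t$ of Theorem \ref{kelmer} to the threshold for independent events \cite{KKR}, though it does not decide the borderline case. Part (a) uses only pairs of events and is included for completeness; for hyperbolic $V$ it already follows from the spectral estimates in \cite{Ke}.

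Theorems \ref{indep} and \ref{laws} come from a more general statement, which is our main result. Call a Borel function $F:T^1V\to[-1,1]$ \emph{$L$-admissible} if
\[
|F(v)-F(w)|\le L\,\angle(v,w)\quad\text{whenever }\pi(v)=\pi(w).
\]
Nothing is required of the dependence on the base point. We identify a function $f$ on $V$ with $f\circ\pi$, so that every Borel $f:V\to[-1,1]$ is $1$-admissible.

\begin{Thm}\label{main}
There is $C=C(V)$ such that for all $k\ge2$ and $L\ge1$, all $L$-admissible $F_1,\dots,F_k$ and all real $t_1<\dots<t_k$,
\[
\bigg|\int\prod_{i=1}^kF_i\circ\phi^{t_i}\,d\mu-\prod_{i=1}^k\int F_i\,d\mu\bigg|\le C^kL\exp\Big(-\frac{g}{(Ck)^k}\Big),
\]
where $g=\min_i(t_{i+1}-t_i)$.
\end{Thm}

In particular, every set $B\subset V$ of positive measure contains $k$ points lying along a geodesic with any prescribed gaps larger than $C_k\ln(2/\mu(B))$, where $C_k$ depends only on $k$ and $V$.

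Exponential mixing of all orders is known with H\"older or Sobolev norms on the right \cite{Do,BEG}. The new point is that they can be removed. For $k=2$ this reflects the smoothing property of spherical means, and in constant curvature it is classical; see \cite{wave} for recent work on these means in variable curvature.

For $k\ge3$ there is no such smoothing. In the hyperboloid model, three points at spacing $t$ on a geodesic satisfy $y_1-2(\cosh t)y_2+y_3=0$. Hence
\[
e^{\mathrm i\,l(y_1)}\,e^{-2\mathrm i(\cosh t)l(y_2)}\,e^{\mathrm i\,l(y_3)}=1
\]
for every linear form $l$, however large. After localization, this gives arbitrarily oscillatory functions on $V$ whose triple correlation at spacing $t$ does not tend to zero. Bourgain \cite{Bo} found a similar obstruction for collinear triples in Euclidean space. We must therefore show that such resonances are weak at each scale when the gaps are large, and then sum over infinitely many scales.

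In \S\ref{reduction} we reduce Theorem \ref{main} to an inductive step, Theorem \ref{step}. That step is proved in \S\ref{proof}, using Margulis' thickening argument, van der Corput differencing and a paraproduct decomposition in the style of \cite{CM}. Theorems \ref{indep} and \ref{laws} are deduced in \S\ref{applications}.

\section{Reduction to Theorem \ref{step}}\label{reduction}

Rescale the metric so that the curvature is at most $-1$, and give $T^1V$ the Sasaki metric. We write $F^t=F\circ\phi^t$ and omit $d\mu$ from integrals. In this section and the next, $C$, $c>0$ and all implied constants depend only on $V$.

Let $K_0$ be a large constant depending on $V$. Denote by $\mathbf M(k,\kappa)$ the following assertion: if $K\ge K_0^k$, the functions $F_1,\dots,F_k$ are $K$-admissible, and $g\ge\kappa\ln K$, then
\begin{equation}\label{Mk}
\Big|\int\prod_iF_i^{t_i}-\prod_i\int F_i\Big|\le\frac1K.
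\end{equation}
Clearly $\mathbf M(1,1)$ holds.

\begin{Thm}\label{step}
There is $C_1\ge1$ such that the following is true whenever $K_0$ is large enough. Let $k\ge2$ and $\kappa\ge1$, and assume $\mathbf M(k-1,\kappa)$. Let $K\ge K_0^k$ and $F_i=f_i\psi_i$, where $f_i:V\to[-1,1]$ is Borel and $\psi_i:T^1V\to[-1,1]$ is $K$-Lipschitz. Then \eqref{Mk} holds for $g\ge C_1\kappa\ln K$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{step}]
We show that $\mathbf M(k-1,\kappa)$ implies $\mathbf M(k,9nkC_1\kappa)$. Let the $F_i$ be $K$-admissible and put $\eta=K^{-4}$. Let $X_\eta$ be the set of unit vectors based at points of injectivity radius at least $10\eta$. Its complement has measure $O(\eta)$.

A maximal $\eta$-separated subset $\{v_l\}$ of $X_\eta$ has $O(\eta^{1-2n})\le K^{8n}$ elements, and the balls $B(v_l,2\eta)$ have bounded overlap. So there are $O(1/\eta)$-Lipschitz functions $\chi_l\ge0$, supported in these balls, with $\sum_l\chi_l\le1$ and with equality on $X_\eta$.

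Let $f_{il}(x)$ be the $\chi_l$-weighted mean of $F_i$ on the fiber over $x$, or $0$ if $\chi_l$ vanishes on that fiber. Two vectors of $B(v_l,2\eta)$ with the same base point make an angle $O(\eta)$. Therefore $F_i'=\sum_lf_{il}\chi_l$ satisfies $|F_i'|\le1$ and $\|F_i-F_i'\|_1\ll K\eta$. Replacing each $F_i$ by $F_i'$ changes the left side of \eqref{Mk} by $O(kK^{-3})\le1/(2K)$.

Now expand the products of the $F_i'$ into at most $K^{8nk}$ terms. Apply Theorem \ref{step} to each, with $K^{9nk}$ in place of $K$. The total error is at most $K^{-nk}\le1/(2K)$, as required.

By induction $\mathbf M(k,\kappa_k)$ holds with $\kappa_k=(9nC_1k)^k$. Take $K=e^{g/\kappa_k}$. If $K\ge LK_0^k$, then \eqref{Mk} applies. Otherwise its left side is at most $2\le2LK_0^k/K$.
\end{proof}

\section{Proof of Theorem \ref{step}}\label{proof}

Local constructions below are made on the universal cover $\widetilde V$, with functions lifted to it. Since $\widetilde V$ has bounded geometry, cusps do not affect the constants.

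\subsection{Averages over horospheres}

Let $D(v,r)$ be the set of $w$ in the strong unstable manifold of $v$ with $d(\pi v,\pi w)<r$. It projects to a piece of a horosphere. Let $U_rF(v)$ be the mean of $F$ over $D(v,r)$ with respect to the volume of that horosphere. We use the following standard facts, valid for some $0<\alpha,r_0\le1$ and all $0<r\le r_0$.

\begin{itemize}
\item[(H1)] Horospheres are $C^2$ hypersurfaces with uniformly bounded second fundamental form. For $w\in D(v,r)$ and $t\ge0$ we have $d(\phi^{-t}v,\phi^{-t}w)\ll re^{-t}$.

\item[(H2)] The conditional measures of $\mu$ on local strong unstable manifolds have densities with uniformly $\alpha$-H\"older logarithm. By Fubini's theorem this gives
\[
\int F\cdot U_rG=\int U_rF\cdot G+O\big(r^\alpha\|F\|_\infty\|G\|_\infty\big).
\]

\item[(H3)] The weak stable holonomy between the local strong unstable manifolds of vectors at distance $\sigma$ moves points by $O(\sigma^\alpha)$ and has Jacobian $1+O(\sigma^\alpha)$. Hence if $|F|\le1$ and $F$ is $L$-Lipschitz along weak stable manifolds, then $\|U_rF\|_{C^\alpha}\ll L+1/r$.

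\item[(H4)] For bounded H\"older functions, $|\int FG^t-\int F\int G|\ll e^{-c|t|}\|F\|_{C^\alpha}\|G\|_{C^\alpha}$.
\end{itemize}

For closed $V$, see \cite{HI} and \cite{An} for (H1)--(H3), and \cite{Li} for (H4). For hyperbolic $V$ the foliations are homogeneous, which gives (H1)--(H3). There (H4) follows by mollification from the decay of matrix coefficients \cite{Mo,KM}.

We need the known smooth case of Theorem \ref{main} with its dependence on $k$.

\begin{Lemma}\label{smooth}
If $L\ge1$ and $\psi_1,\dots,\psi_k:T^1V\to[-1,1]$ are $L$-Lipschitz, then
\[
\Big|\int\prod_i\psi_i^{t_i}-\prod_i\int\psi_i\Big|\ll k^2L^2e^{-cg}.
\]
\end{Lemma}

\begin{proof}
We may take $t_2=0$. The function $\Phi=\prod_{i\ge2}\psi_i^{t_i}$ is $O(kL)$-Lipschitz along weak stable manifolds. By (H1), $U_r(\psi_1^{t_1})=\psi_1^{t_1}+O(Lr)$. So (H2)--(H4) give
\begin{align*}
\int\Phi\,\psi_1^{t_1}&=\int U_r\Phi\cdot\psi_1^{t_1}+O(Lr^\alpha)\\
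&=\int\Phi\int\psi_1+O\big(Lr^\alpha+L(kL+1/r)e^{-cg}\big).
\end{align*}
Choose $r=r_0e^{-cg/2}$ and iterate.
\end{proof}

\subsection{Averages over spheres}

For $f$ on $V$, let $A_tf(x)$ be the mean of $f(\pi\phi^tv)$ over the unit vectors $v$ at $x$. Thus $\langle A_tf,f'\rangle=\int f^tf'$. The operator $A_t=A_{-t}$ is self-adjoint and is a contraction of every $L^p(V)$.

For $x,y\in\widetilde V$ let $J(x,y)$ be the volume density at $y$ in polar coordinates centered at $x$, with the sphere of directions given total mass one. Then $A_tf(x)$ is the integral of $f/J(x,\cdot)$ over the sphere $S(x,t)$.

We recall the bounded distortion property: for pairs of points whose distance is bounded below, $J(x,y)$ changes by a bounded factor when $x$ and $y$ move a bounded distance. This is clear in constant curvature. For closed $V$, the Riccati equation shows that $\ln J(x,y)$ is, up to $O(1)$, the integral along $[x,y]$ of the mean curvature of the unstable horospheres. That is a H\"older function on $T^1V$, so \cite[Lemma 3.2]{PPS} applies.

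\begin{Lemma}\label{spread}
Let $f$ be a function on $V$ with $\|f\|_2\le1$.
\begin{itemize}
\item[\rm(i)] If $f$ vanishes outside a compact set $\Omega$ and $t\ge h>0$, then $\|A_tf\|_2\ll_{\Omega,h}\|f\|_1^{1/4}$.
\item[\rm(ii)] For any such $f$, compactly supported or not, and $t\ge1$, we have $\|A_tf\|_2\ll\|f\|_1^{1/4}+e^{-ct}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Here constants may depend on $\Omega$ and $h$. Assume $f\ge0$ and let $0<\eta\le1$. The quantity $\|A_tf\|_2^2$ is the mean of $f^t(v)f^t(w)$ over pairs of unit vectors with a common base point $y$. Let $\theta$ be their angle. Since $2ab\le a^2+b^2$, the pairs with $\sin\theta<\eta$ contribute $O(\eta)$.

For the other pairs put $x=\pi\phi^tv$ and $z=\pi\phi^tw$. By invariance of $\mu$ and the coarea formula, they contribute $\int_Vf(x)I(x)\,d\mu(x)$, where
\[
I(x)=\int_{\widetilde V}f(z)\int_{S(x,t)\cap S(z,t)}\frac{\mathbf 1_{\{\sin\theta\ge\eta\}}}{J(x,y)J(y,z)\sin\theta}\,d\mathrm{vol}_{n-2}(y)\,dz.
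\]
Partition $\widetilde V$ into cells of volume comparable to $1$ and diameter at most $\min(h,1)/10$. Consider the contribution of a pair of cells $X\ni y$, $X'\ni z$.

The functions $d(x,\cdot)$ and $d(z,\cdot)$ have bounded Hessians near $X$, and their gradients make the angle $\theta$. So in a ball of radius $c\eta$ containing a point with $\sin\theta\ge\eta$, the intersection of the two spheres lies in a Lipschitz graph and has volume $O(\eta^{n-2})$. The cell $X$ is covered by $O(\eta^{-n})$ balls of that radius. Also $\int_{X'}f\ll\|f\|_1$, because $\Omega$ is compact. By bounded distortion, the pair of cells contributes
\[
\ll\eta^{-3}\|f\|_1\int_X\int_{X'}\frac{dz\,dy}{J(x,y)J(y,z)}.
\]
If it contributes at all, then $d(x,y)$ and $d(y,z)$ lie within $1$ of $t$ throughout $X\times X'$. In polar coordinates, the double integrals therefore add up to $O(1)$. We conclude that $\|A_tf\|_2^2\ll\eta+\eta^{-3}\|f\|_1^2$, and take $\eta=\|f\|_1^{1/2}$.

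(ii) For closed $V$ this follows from (i). For hyperbolic $V$, the spectral gap and the decay of spherical functions give $\|A_tf-\int f\|_2\ll e^{-ct}$; see \cite[\S2.5]{Ke}.
\end{proof}

We turn to small spheres. Call a $C^1$ function $f$ on $V$ \emph{$\rho$-regular} if $|f|\le1$ and $|\nabla f|\le1/\rho$. Call it \emph{$\rho$-oscillating} if, in addition, $f=\dv Y$ for a $C^1$ vector field $Y$ with $|Y|\le\rho$. For $\rho$-regular $f$ the function
\[
R_f(\tau)=\langle A_\tau f,f\rangle
\]
is $1/\rho$-Lipschitz and bounded by $1$.

Let $e:\R^n\to T_xV$ be a uniformly random orthonormal frame at a $\mu$-random point $x$, and put $Z(w)=f(\exp_xew)$ for $w\in\R^n$. Let $\Theta_w$ be the map that transports $e$ in parallel along the geodesic to $\exp_xew$. It preserves the law of $e$. For $|w|,|w'|\le2r\le2$, normal coordinates give
\begin{equation}\label{shift}
Z(w')=Z(w'-w)\circ\Theta_w+O(r^2/\rho).
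\end{equation}
Since $Z(w)=Z(0)\circ\Theta_w$, it follows that
\begin{equation}\label{cov}
\E\,Z(w)Z(w')=R_f(|w-w'|)+O(r^2/\rho).
\end{equation}

\begin{Lemma}\label{osc}
Let $f$ be $\rho$-oscillating. Then
\begin{itemize}
\item[\rm(i)] $\big\|\int_0^\beta A_\sigma f\,d\sigma\big\|_\infty\ll\sqrt{\rho\beta}$ for $0<\beta\le1$;
\item[\rm(ii)] $|R_f(\tau)|\ll(\rho/\tau)^{1/8}+\tau\rho^{-1/2}$ for $0<\tau\le1/2$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume $\beta,\tau>\rho$.

(i) The range $\sigma\le\rho$ contributes at most $\rho$. The rest, evaluated at $x$, is the integral of $\dv Y/J(x,\cdot)$ over the annulus $\rho<d(x,\cdot)<\beta$. On this annulus $|\nabla\ln J(x,\cdot)|\ll1/d(x,\cdot)$. The divergence theorem bounds the integral by $O(\rho+\rho\ln(\beta/\rho))$, which suffices.

(ii) Let $\bar Z$ be the mean of $Z$ over a circle of radius $\tau$ centered at $0$. Then $R_f(\tau)=\E\,Z(0)\bar Z$. By Cauchy--Schwarz and \eqref{cov},
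\[
R_f(\tau)^2\le\E\bar Z^2=\frac2\pi\int_0^{\pi/2}R_f(2\tau\sin\theta)\,d\theta+O(\tau^2/\rho).
\]
The range $\theta>\pi/2-\eta$ contributes $O(\eta)$. On the rest, substitute $\sigma=2\tau\sin\theta$. The resulting weight $(4\tau^2-\sigma^2)^{-1/2}$ is increasing and is $O(1/(\tau\eta))$. By (i) and the second mean value theorem, this part is $O(\eta^{-1}\sqrt{\rho/\tau})$. Take $\eta=(\rho/\tau)^{1/4}$.
\end{proof}

\subsection{A bound at a single scale}

Fix $k$, $\kappa$, $K$, the times $t_i$ and the weights $\psi_i$ as in Theorem \ref{step}. Put
\[
\Lambda(f_1,\dots,f_k)=\int\prod_i(f_i\psi_i)^{t_i},\qquad \Av_sF=\frac1s\int_0^sF^\tau\,d\tau.
\]
The next proposition is the heart of the proof. Averaging over a horosphere makes the last factor almost constant along the flow. Cauchy--Schwarz in the flow direction then removes that factor, and what remains is a correlation of $k-1$ admissible functions.

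\begin{Prop}\label{single}
Assume $\mathbf M(k-1,\kappa)$. Let $L\ge K$, $\rho\le L^{-320/\alpha}$ and $g\ge160\kappa\ln L$. If $f_1,\dots,f_k$ are $\rho$-regular and one of them, $f_a$, is $\rho$-oscillating, then $|\Lambda(f_1,\dots,f_k)|\le1/L$.
\end{Prop}

\begin{proof}
Put $M=L^{32}$, $s=M\rho$ and $r=M^4\rho$. The hypotheses say that $\rho\le M^{-10/\alpha}$ and $g\ge5\kappa\ln M$. Consequently
\begin{equation}\label{small}
r^\alpha,\quad Kr,\quad r\rho^{-1/2},\quad re^{-g}/\rho\quad\text{are all at most }1/M.
\end{equation}
We may take $t_k=0$. Write $F_i=f_i\psi_i$ and $\Phi=\prod_{i<k}F_i^{t_i}$, so that $\Lambda=\int\Phi\psi_kf_k$.

\smallskip
\emph{Step 1: averaging the last factor.} Each $F_i$ is $2/\rho$-Lipschitz. By (H1) and \eqref{small}, $\Phi\psi_k$ varies by $O(k/M)$ on each $D(v,r)$. So (H2) lets us replace $f_k$ by $U_rf_k$, with an error $O(k/M)$.

Let $W(v)$ be the mean of $f_k(\exp w)$ over the flat disc $\{w\perp v:|w|<r\}$. In normal coordinates, $\pi D(v,r)$ is a graph over $v^\perp$ of height $O(r^2)$ and slope $O(r)$. Hence $U_rf_k=W+O(r^2/\rho+r)$, and
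\begin{equation}\label{step1}
\Lambda=\int\Phi\psi_kW+O(k/M).
\end{equation}

\smallskip
\emph{Step 2: $W$ is almost invariant under the flow.} Let $\lambda$ be the distance between two independent uniform points of an $(n-1)$-dimensional disc of radius $r$. Take $v$ to be the first vector of the random frame. Then \eqref{shift} and \eqref{cov} give, for $0\le\tau\le s$,
\begin{equation}\label{WW}
\int WW^\tau=\E\,R_{f_k}\big(\sqrt{\lambda^2+\tau^2}\,\big)+O(1/M).
\end{equation}
The probability that $\lambda<M^3\rho$ is at most $1/M$. When $\lambda\ge M^3\rho$ we have $\sqrt{\lambda^2+\tau^2}-\lambda\le\rho/M$. As $R_{f_k}$ is $1/\rho$-Lipschitz, we get $\|W^\tau-W\|_2^2\ll1/M$.

Now translate the integrand in \eqref{step1} by $\phi^\tau$ and average over $\tau\in[0,s]$. This yields
\begin{equation}\label{step2}
|\Lambda|\le\|\Av_s\Phi\|_2\,\|W\|_2+O(kM^{-1/2}).
\end{equation}
Both norms are at most $1$. We show that one of them is $O(M^{-1/16})$. If $a=k$, this holds for $\|W\|_2$, by \eqref{WW} with $\tau=0$, Lemma \ref{osc}(ii) and \eqref{small}.

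\smallskip
\emph{Step 3: the case $a<k$.} For $|\tau|\le s$ we have $\Phi\Phi^\tau=\prod_{i<k}(F_iF_i^\tau)^{t_i}$. Turning $v$ in its fiber by an angle $\theta$ moves $\pi\phi^\tau v$ by $O(s\theta)$. So $F_iF_i^\tau$ is admissible with constant $O(s/\rho+K)\le M^2$. Put $\gamma_i(\tau)=\int F_iF_i^\tau$. Applying $\mathbf M(k-1,\kappa)$ with $M^2$ in place of $K$, we obtain
\[
\|\Av_s\Phi\|_2^2\le\frac1{s^2}\int_0^s\!\!\int_0^s\prod_{i<k}\gamma_i(\tau-\tau')\,d\tau\,d\tau'+M^{-2}.
\]
Each $\gamma_i$ is continuous and positive definite, with $\gamma_i(0)\le1$. By Bochner's theorem, the product of those with $i\ne a$ is the Fourier transform of a positive measure of mass at most $1$. The first term on the right is therefore at most
\[
\sup_{\omega\in\R}\Big\|\frac1s\int_0^se^{\mathrm i\omega\tau}F_a^\tau\,d\tau\Big\|_2^2.
\]
Here $F_a^\tau=\psi_af_a^\tau+O(Ks)$. So by Lemma \ref{osc}(ii) the supremum is
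\[
\ll\frac1s\int_0^s|R_{f_a}(\tau)|\,d\tau+(Ks)^2\ll M^{-1/8}.
\]

In both cases \eqref{step2} gives $|\Lambda|\ll kM^{-1/16}=kL^{-2}$. Since $L\ge K_0^k$, we have $|\Lambda|\le1/L$ when $K_0$ is large.
\end{proof}

\subsection{A decomposition into scales}

The bound of Proposition \ref{single} does not improve as $\rho\to0$. To sum over scales, we will exhibit two square-summable factors in each term.

For $j\ge0$ let $\rho_j=2^{-j/2}$, and let $H_j=e^{2^{-j}\Delta}$ be the heat operator on $V$. Put
\[
P_j=1-(1-H_j)^2,\qquad Q_j=(1-H_j)H_{j+1}.
\]
On every $L^p$ these operators have norms at most $3$ and $2$. Since $H_{j-1}=H_j^2$,
\begin{equation}\label{diff}
(P_j-P_{j-1})f_i=Q_ju_{ij},\qquad\text{where }u_{ij}=(2+H_j)Q_jf_i.
\end{equation}
For $|f_i|\le1$ we have $|u_{ij}|\le6$. The spectral theorem gives $P_jf_i\to f_i$ in $L^2$, and
\begin{equation}\label{LP}
\sum_j\|u_{ij}\|_2^2\ll1,\qquad\|\nabla Q_jw\|_2\ll\|w\|_2/\rho_j.
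\end{equation}

The Ricci curvature is bounded below, so $|\nabla e^{\sigma\Delta}u|\ll\sigma^{-1/2}\|u\|_\infty$ for $0<\sigma\le2$ \cite[Theorem 4.7.2]{BGL}. Moreover
\[
Q_ju=-\dv\int_0^{2^{-j}}\nabla e^{\sigma\Delta}H_{j+1}u\,d\sigma.
\]
Hence, for $|u|\le1$ and a suitable $C$,
\begin{equation}\label{reg}
P_ju/C\text{ is $\rho_j$-regular}\qquad\text{and}\qquad Q_ju/C\text{ is $\rho_j$-oscillating.}
\end{equation}

Let $L\ge K$, and let $j_0$ be the least integer with $\rho_{j_0}\le L^{-320/\alpha}$. Fix $a\ne b$ and $j\ge j'>j_0$. Let $T(u,w)$ be the value of $\Lambda$ with $Q_ju$ in position $a$, with $Q_{j'}w$ in position $b$, and with either $P_{j'}f_i$ or $P_{j'-1}f_i$ in each other position $i$. Let $T_0(u)$ be its value with $Q_ju$ in position $a$ and $P_{j_0}f_i$ in all the other positions.

\begin{Lemma}\label{twoscales}
Assume $\mathbf M(k-1,\kappa)$, $g\ge160\kappa\ln L$ and $|f_i|\le1$. Then
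\begin{align*}
|T(u,w)|&\le C^kL^{-c}\,2^{-c(j-j')}\|u\|_2\|w\|_2,\\
|T_0(u)|&\le C^kL^{-c}\,2^{-c(j-j_0)}\|u\|_\infty.
\end{align*}
\end{Lemma}

\begin{proof}
By \eqref{reg} and Proposition \ref{single} with $\rho=\rho_j$,
\begin{equation}\label{sup}
|T(u,w)|\le C^kL^{-1}\|u\|_\infty\|w\|_\infty,\qquad|T_0(u)|\le C^kL^{-1}\|u\|_\infty.
\end{equation}

Now let $\|u\|_2=\|w\|_2=1$. Write $u=u'+u''$, where $u'=u\mathbf 1_{\{|u|\le L^{1/3}\}}$, so that $\|u''\|_1\le L^{-1/3}$. Split $w$ in the same way. By \eqref{sup}, $|T(u',w')|\le C^kL^{-1/3}$. By Lemma \ref{spread}(ii),
\[
|T(u'',w)|\le3^k\big\langle A_{|t_a-t_b|}|Q_ju''|,\,|Q_{j'}w|\big\rangle\le C^k(L^{-1/12}+e^{-cg}).
\]
The term $T(u',w'')$ is bounded likewise. Thus
\begin{equation}\label{first}
|T(u,w)|\le C^kL^{-c}.
\end{equation}

For a second estimate take $t_a=0$ and write $T(u,w)=\int Q_ju\cdot G$. Apart from $Q_{j'}w$, the factors of $G$ are bounded and $O(1/\rho_{j'})$-Lipschitz along the flow. With \eqref{LP} this gives $\|G\|_2\le C^k$ and $\|G^\tau-G\|_2\le C^k|\tau|/\rho_{j'}$. So for $0<s\le1$,
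\[
|T(u,w)|\le C^k\big(\|\Av_sQ_ju\|_2+s/\rho_{j'}\big).
\]
For $f$ on $V$ we have $\|\Av_sf\|_2^2=\langle\mathcal A_sf,f\rangle$, where $\mathcal A_s=2s^{-2}\int_0^s\int_0^\beta A_\sigma\,d\sigma\,d\beta$. The operator $\mathcal A_sQ_j$ has norm at most $2$ on $L^1$. By Lemma \ref{osc}(i) it has norm $O(\sqrt{\rho_j/s})$ on $L^\infty$. The Riesz--Thorin theorem then gives $\|\Av_sQ_ju\|_2\ll(\rho_j/s)^{1/8}$. Choosing $s=\sqrt{\rho_j\rho_{j'}}$, we find
\begin{equation}\label{second}
|T(u,w)|\le C^k2^{-c(j-j')}.
\end{equation}

The geometric mean of \eqref{first} and \eqref{second} is the first claim. The proof of \eqref{second} also gives $|T_0(u)|\le C^k2^{-c(j-j_0)}\|u\|_2$. Together with \eqref{sup}, this proves the second claim.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{step}}

Write $\Lambda_j=\Lambda(P_jf_1,\dots,P_jf_k)$. Then $\Lambda_j\to\Lambda(f_1,\dots,f_k)$. Changing one entry at a time, we see that $\Lambda_j-\Lambda_{j-1}$ equals
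\[
\sum_a\Lambda\big(P_jf_1,\dots,P_jf_{a-1},\,(P_j-P_{j-1})f_a,\,P_{j-1}f_{a+1},\dots,P_{j-1}f_k\big).
\]
For $j>j_0$, telescope each summand in the same way in the other $k-1$ entries, down to level $j_0$. By \eqref{diff}, the summand becomes $T_0(u_{aj})$ plus at most one term $T(u_{aj},u_{bj'})$ for each $b\ne a$ and each $j_0<j'\le j$. By Lemma \ref{twoscales}, Cauchy--Schwarz and \eqref{LP},
\begin{align*}
|\Lambda(f_1,\dots,f_k)-\Lambda_{j_0}|&\le C^kL^{-c}\Big(1+\sum_{a,b}\sum_{j'\le j}2^{-c(j-j')}\|u_{aj}\|_2\|u_{bj'}\|_2\Big)\\
&\ll k^2C^kL^{-c}.
\end{align*}

By Lemma \ref{smooth}, $\Lambda_{j_0}$ differs from $\prod_i\int\psi_iP_{j_0}f_i$ by at most $C^k\rho_{j_0}^{-2}e^{-cg}$. This is at most $C^k/L$ once $g\ge C\ln L$.

Finally, the fiber mean $\bar\psi_i$ of $\psi_i$ is $K$-Lipschitz on $V$. The inequality $1-e^{-x}\le\sqrt x$ and the spectral theorem give
\[
\Big|\int\psi_i\,(f_i-P_{j_0}f_i)\Big|\le\|(1-H_{j_0})\bar\psi_i\|_2\le K\rho_{j_0}\le1/L.
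\]

Altogether, the left side of \eqref{Mk} is at most $C^kL^{-c}$ whenever $g\ge C\kappa\ln L$, and we may assume $c\le1$. Take $L=K^{2/c}$ and $K_0\ge C$. \qed

\section{Proofs of Theorems \ref{indep} and \ref{laws}}\label{applications}

Constants may now depend on $h$ and on the compact set $\Omega$ containing the targets. Let $\xi_t$ be the indicator of $\{\pi(\phi^{ht}v)\in B_t\}$, and put $p_t=\mu(B_t)$ and $Y_t=\xi_t-p_t$. We write $\E$ for the integral with respect to $\mu$. A set of integers is \emph{$g$-separated} if its distinct elements differ by at least $g$.

\subsection{Moment bounds and the strong law}

Let $u,w$ be functions on $V$ of $L^2$-norm one, and let $t\ge1$. Truncate both at height $L$, as in the proof of \eqref{first}. Theorem \ref{main} with $k=2$ and Lemma \ref{spread}(ii) give
\[
\Big|\int u^tw-\int u\int w\Big|\ll L^2e^{-ct}+L^{-1/4}.
\]
Choosing $L=e^{ct/4}$, we get $|\E Y_sY_t|\ll e^{-c'|s-t|}\sqrt{p_sp_t}$ with $c'>0$. So for every finite $I\subset\N$,
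\begin{equation}\label{var}
\E\Big(\sum_{t\in I}Y_t\Big)^2\ll\sum_{t\in I}p_t.
\end{equation}
This is the hypothesis of the G\'al--Koksma lemma \cite[Lemma 1.5]{Ha}, whose conclusion is Theorem \ref{laws}(a).

For targets in $\Omega$ and $s\ne t$, Lemma \ref{spread}(i) gives
\begin{equation}\label{pair}
\E\,\xi_s\xi_t\ll p_s^{1/8}\sqrt{p_sp_t}.
\end{equation}

We also need a crude bound for higher moments. Let $I\subset[1,N]$ and $g,q\in\N$. Suppose that $|\E\prod_{t\in T}\xi_t-\prod_{t\in T}p_t|\le N^{-q}$ for all $g$-separated $T\subset I$ with $|T|\le q$. Then
\begin{equation}\label{crude}
\Big\|\sum_{t\in I}\xi_t\Big\|_q\le\sum_{t\in I}p_t+g(q+1).
\end{equation}
To see this, split $I$ into residue classes modulo $g$. For a class on which the $p_t$ add up to $\lambda$, expanding the $q$-th moment bounds it by $(\lambda+q)^q+1$.

\subsection{Proof of Theorem \ref{indep}}

We may assume that $\ell$ is large. Let $\cH$ be the set of hitting times in $[1,N]$, and let $\cH'$ be its analogue for independent events. Put $k=\lceil\ell^{1/3}\rceil$ and $g=\lceil\exp(\ell^{2/5})\rceil$. Then $(2Ck)^{2k}\le\sqrt g$, so Theorem \ref{main} gives
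\begin{equation}\label{sep}
\Big|\mu(T\subset\cH)-\prod_{t\in T}p_t\Big|\le e^{-\ell^3}\le N^{-2k}
\end{equation}
for all $g$-separated $T$ with $|T|\le2k$.

For $S\subset[1,N]$ let $[S]$ denote the unit point mass at $S$. We use truncated inclusion-exclusion, in the form of the signed measure
\[
\Pi(\cH)=\sum_T\sum_{S\subset T}(-1)^{|T\setminus S|}[S],
\]
where $T$ runs over the $g$-separated subsets of $\cH$ with $|T|\le k$. Writing $\|\cdot\|$ for the total variation norm, we have by \eqref{sep}
\[
\|\E\,\Pi(\cH)-\E\,\Pi(\cH')\|\le(2N+1)^ke^{-\ell^3}\le e^{-\ell}.
\]
It remains to show that $\E\|\Pi(\cH)-[\cH]\|\ll e^{-k}$. The same argument will apply to $\cH'$.

By \eqref{pair}, the event that $\cH$ is not $g$-separated has probability $O(gE_Ne^{-\ell/8})$. We always have $\|\Pi(\cH)\|\le(1+2|\cH|)^k$. By \eqref{crude} with $q=2k$, the right side has $L^2$-norm at most $(Cgk)^k=e^{o(\ell)}$. So by Cauchy--Schwarz this event contributes $O(e^{-\ell/17})$.

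Now suppose that $\cH$ is $g$-separated. If $|\cH|\le k$, then $\Pi(\cH)=[\cH]$. Otherwise every $T$ in the sum lies in a subset of $\cH$ of size $k+1$, and so
\[
\|\Pi(\cH)-[\cH]\|\le3^{k+1}\binom{|\cH|}{k+1}.
\]
All those subsets are $g$-separated. By \eqref{sep}, this case contributes at most
\[
\frac{(3E_N)^{k+1}}{(k+1)!}+(3N)^{k+1}e^{-\ell^3}\ll e^{-k}.
\]
This completes the proof. \qed

\subsection{The central limit theorem}

We prove Theorem \ref{laws}(b). As in the theory of multiplicative systems (compare \cite{Mc}), we group the terms into blocks and consider products with at most one factor from each block. Here constants may depend on the order of the moment under consideration.

Let $g=\lceil(\ln N)^2\rceil$. By \eqref{growth} we can choose integers $A=A(N)\to\infty$ so slowly that $N_0=g^{2A}$ satisfies $E_{N_0}=o(E_N)$. Put $\delta=p_{N_0}$, so that $\delta\to0$.

Cut $(N_0,N]$ into consecutive intervals of length $g$, the last possibly shorter, and delete every $g$-th interval. For one of the $g$ ways of doing so, the deleted $p_t$ add up to at most $E_N/g$. What remains is a set $I$ made of blocks $I_j$ of length at most $g^2$, at distance at least $g$ from each other. Put
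\[
E=\sum_{t\in I}p_t,\qquad\nu=\sum_{t\in I}\xi_t,\qquad X_j=\sum_{t\in I_j}Y_t,\qquad\sigma_m=\sum_jX_j^m.
\]
Then $E\sim E_N$ and $\nu=E+\sigma_1$. By \eqref{var}, it is enough to prove that $\sigma_1/\sqrt E$ is asymptotically normal. We first show that for fixed integers $m,q\ge2$,
\begin{equation}\label{claim}
\|\sigma_m-\nu\|_q=o(E^{m/2}).
\end{equation}
By Theorem \ref{main} and \eqref{crude}, $\|\nu\|_{2q}\ll E+g$. We also use H\"older's inequality in the form $\|X\|_q\le\|X\|_1^\theta\|X\|_{2q}^{1-\theta}$, where $\theta=1/(2q-1)$. Since $|X_j|\le g^2$, we always have
\begin{equation}\label{trivial}
|\sigma_m-\nu|\ll g^{2m}(\nu+E).
\end{equation}

\smallskip
\emph{Case 1: $E_N\le g^A$.} Monotonicity gives $\delta\le E_N/N_0\le g^{-A}$. Let $\nu_j=\sum_{t\in I_j}\xi_t$ and $\lambda_j=\E\nu_j\le g^2\delta$. The event $\nu_j\le1$ contributes $O(\lambda_j^2)$ to $\E|X_j^m-\nu_j|$. By \eqref{pair}, the event $\nu_j\ge2$ has probability $O(g^2\delta^{1/8}\lambda_j)$. Hence $\|\sigma_m-\nu\|_1\ll g^{2m+2}\delta^{1/8}E$. By \eqref{trivial} and H\"older's inequality,
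\[
\|\sigma_m-\nu\|_q\ll g^{2m+2}\delta^{\theta/8}E=o(E).
\]

\smallskip
\emph{Case 2: $E_N>g^A$.} Now $\|\nu\|_{2q}\ll E$, so \eqref{trivial} gives \eqref{claim} for $m\ge3$. For $m=2$ write
\[
\sigma_2=\sum_{t\in I}Y_t^2+2\sum_{1\le d<g^2}Z_d,\qquad Z_d=\sum_tY_tY_{t+d},
\]
where the last sum is over $t$ such that $t$ and $t+d$ lie in one block. We have $\sum Y_t^2=\nu+O(\delta(\nu+E))$. By \eqref{pair} and monotonicity, $\E|Y_tY_{t+d}|\ll p_t^{9/8}$. Hence $\|Z_d\|_1\ll\delta^{1/8}E$.

To gain decay in $d$, fix a small $\eps>0$. The terms of $Z_d$ with $p_t\le e^{-\eps d}$ have total $L^1$-norm $O(e^{-\eps d/8}E)$. There are at most $Ee^{\eps d}$ other terms. Expand the square of their sum, and apply Theorem \ref{main} with $k=4$ to the pairs of indices with $|t-t'|\ge2d$. This bounds the second moment by $O(E^2e^{2\eps d-cd}+dE)$. For suitable $\eps$ and $c'>0$ we obtain
\[
\|Z_d\|_1/E\ll\min(\delta^{1/8},e^{-c'd})+\sqrt{d/E}.
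\]
Also $|Z_d|\le\nu+E$, so $\|Z_d\|_{2q}\ll E$. H\"older's inequality now gives $\sum_d\|Z_d\|_q=o(E)$, because $\delta\to0$ and $E\gg g^A$. This proves \eqref{claim}.

\smallskip
Let $e_q$ be the $q$-th elementary symmetric polynomial in the $X_j$. It is a sum of at most $N^q$ products of the $Y_t$ over $g$-separated sets. So Theorem \ref{main} gives $\E e_q=o(1)$ for each $q\ge1$. Newton's identities read
\begin{equation}\label{newton}
\sum_{q\ge0}e_qz^q=\exp\Big(\sum_{m\ge1}(-1)^{m-1}\frac{\sigma_mz^m}{m}\Big).
\end{equation}
Since $|\sigma_m|\le\sigma_2^{m/2}$ for $m\ge2$, they imply by Young's inequality that $\sigma_1^q\le2q!\,e_q+O(\sigma_2^{q/2})$ for even $q$. Taking expectations and using \eqref{claim}, we get
\[
\|\sigma_1\|_q^2\ll1+\|\sigma_2\|_q\ll E+\|\sigma_1\|_q.
\]
Thus $\|\sigma_1\|_q\ll\sqrt E$.

By \eqref{claim} again, in every $L^q$ we have $\sigma_2/E\to1$, and $\sigma_m/E^{m/2}\to0$ for $m\ge3$. Let $\mathrm{He}_q$ be the Hermite polynomials, defined by $\sum_q\mathrm{He}_q(x)z^q/q!=e^{xz-z^2/2}$. Comparing with \eqref{newton}, we find
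\[
\E\,\mathrm{He}_q\big(\sigma_1/\sqrt E\big)=q!\,E^{-q/2}\,\E e_q+o(1)=o(1)\qquad(q\ge1).
\]
So all moments of $\sigma_1/\sqrt E$ tend to those of the standard normal law. \qed

\subsection{Eventually always hitting}

We prove Theorem \ref{laws}(c). Suppose first that $\mu(B_t)\ge(1+3\eps)(\ln\ln t)/t$ for large $t$, where $0<\eps<1$. Put $N_j=\lceil(1+\eps)^j\rceil$. For large $j$ choose $B\subset B_{N_{j+1}}$ with $N_j\mu(B)=(1+\eps)\ln j$. By Theorem \ref{indep}, the probability of missing $B$ up to time $N_j$ is at most
\[
j^{-1-\eps}+O(e^{-cj^{1/3}}).
\]
This is summable. So almost every orbit hits $B_{N_{j+1}}$ by time $N_j$ for all large $j$. Since the targets are nested, it is eventually always hitting.

Suppose next that $\mu(B_t)\le(1-2\eps)(\ln\ln t)/t$ for large $t$. Put $N_j=\lceil e^{j(\ln j)^2}\rceil$, and let $G_j$ be the event that the orbit misses $B_{N_j}$ at all times in $(N_{j-1},N_j]$. In the independent model the $G_j$ are independent, and have probability at least $j^{-1+\eps}$ for large $j$.

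For large $J$ and $J\le i<j\le2J$, apply Theorem \ref{indep} with $\ell=J$, taking the targets to be empty outside the two relevant intervals. It shows that the joint law of $G_i$ and $G_j$ agrees with the independent one up to $O(e^{-J^{1/3}})$. By Chebyshev's inequality, the probability that none of $G_J,\dots,G_{2J}$ occurs is $O(J^{-\eps})$. Hence almost surely infinitely many $G_j$ occur.

On the other hand, $\sum_jN_{j-1}\mu(B_{N_j})<\infty$. So almost every orbit misses $B_{N_j}$ up to time $N_{j-1}$ for all large $j$. It therefore misses $B_{N_j}$ up to time $N_j$ for infinitely many $j$, and is not eventually always hitting. \qed

\begin{thebibliography}{99}

\bibitem{An} D.V.\ Anosov, \textsl{Geodesic flows on closed Riemann manifolds with negative curvature}, Proc.\ Steklov Inst.\ Math.\ {\bf 90} (1967).

\bibitem{At} J.\ Athreya, \textsl{Logarithm laws and shrinking target properties}, Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ {\bf 119} (2009), 541--557.

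\bibitem{BGL} D.\ Bakry, I.\ Gentil and M.\ Ledoux, \textsl{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BEG} M.\ Bj\"orklund, M.\ Einsiedler and A.\ Gorodnik, \textsl{Quantitative multiple mixing}, J.\ Eur.\ Math.\ Soc.\ {\bf 22} (2020), 1475--1529.

\bibitem{Bo} J.\ Bourgain, \textsl{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J.\ Math.\ {\bf 54} (1986), 307--316.

\bibitem{CM} R.\ Coifman and Y.\ Meyer, \textsl{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque {\bf 57} (1978).

\bibitem{Do} D.\ Dolgopyat, \textsl{Limit theorems for partially hyperbolic systems}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 356} (2004), 1637--1689.

\bibitem{DFL} D.\ Dolgopyat, B.\ Fayad and S.\ Liu, \textsl{Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J.\ Mod.\ Dyn.\ {\bf 18} (2022), 209--289.

\bibitem{Ha} G.\ Harman, \textsl{Metric number theory}, Oxford Univ.\ Press, 1998.

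\bibitem{HNVZ} N.\ Haydn, M.\ Nicol, S.\ Vaienti and L.\ Zhang, \textsl{Central limit theorems for the shrinking target problem}, J.\ Stat.\ Phys.\ {\bf 153} (2013), 864--887.

\bibitem{HI} E.\ Heintze and H.-C.\ Im Hof, \textsl{Geometry of horospheres}, J.\ Differential Geom.\ {\bf 12} (1977), 481--491.

\bibitem{Ke} D.\ Kelmer, \textsl{Shrinking targets for discrete time flows on hyperbolic manifolds}, Geom.\ Funct.\ Anal.\ {\bf 27} (2017), 1257--1287.

\bibitem{KY} D.\ Kelmer and S.\ Yu, \textsl{Shrinking target problems for flows on homogeneous spaces}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 372} (2019), 6283--6314.

\bibitem{KKR} D.\ Kleinbock, I.\ Konstantoulas and F.K.\ Richter, \textsl{Zero--one laws for eventually always hitting points in rapidly mixing systems}, arXiv:1904.08584.

\bibitem{KM} D.\ Kleinbock and G.A.\ Margulis, \textsl{Logarithm laws for flows on homogeneous spaces}, Invent.\ Math.\ {\bf 138} (1999), 451--494.

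\bibitem{KZ} D.\ Kleinbock and X.\ Zhao, \textsl{An application of lattice points counting to shrinking target problems}, Discrete Contin.\ Dyn.\ Syst.\ {\bf 38} (2018), 155--168.

\bibitem{Li} C.\ Liverani, \textsl{On contact Anosov flows}, Ann.\ of Math.\ {\bf 159} (2004), 1275--1312.

\bibitem{Ma} F.\ Maucourant, \textsl{Dynamical Borel--Cantelli lemma for hyperbolic spaces}, Israel J.\ Math.\ {\bf 152} (2006), 143--155.

\bibitem{Mc} D.L.\ McLeish, \textsl{Dependent central limit theorems and invariance principles}, Ann.\ Probab.\ {\bf 2} (1974), 620--628.

\bibitem{Mo} C.C.\ Moore, \textsl{Exponential decay of correlation coefficients for geodesic flows}, Math.\ Sci.\ Res.\ Inst.\ Publ.\ {\bf 6}, Springer, 1987, 163--181.

\bibitem{PPS} F.\ Paulin, M.\ Pollicott and B.\ Schapira, \textsl{Equilibrium states in negative curvature}, Ast\'erisque {\bf 373} (2015).

\bibitem{Su} D.\ Sullivan, \textsl{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math.\ {\bf 149} (1982), 215--237.

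\bibitem{wave} \textsl{Emergence of wave dynamics from Anosov geodesic flows}, preprint, arXiv:2612.51051.

\end{thebibliography}

\end{document}
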